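\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Recovering a current and its surrounding medium]{On recovering a current and its surrounding medium by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng, Liu and Uhlmann gave conditions under which the boundary values of an electromagnetic field determine both the current that generates it and the constant permittivity, permeability and conductivity of the body containing the current. We give a short proof of this theorem and remove several of its hypotheses. The proof uses no integral equations or operator expansions. It rests on an energy identity that compares two imaginary frequencies at which the two media have the same wave number.
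\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setup}

Let $B\subset\RR^3$ be a bounded, simply connected Lipschitz domain with outer normal $\nu$ and characteristic function $\chi$, and put $B^e=\RR^3\setminus\overline B$. A \emph{configuration} consists of a medium and a current. The medium has permittivity $\ep>0$, permeability $\mu>0$ and conductivity $\sigma\ge0$. These are constant in $B$ and take the known values $\ep_0,\mu_0,0$ in $B^e$. The current is a field $J\in L^2(\RR^3;\CC^3)$ that vanishes in $B^e$ and has $\dv J\in L^2(\RR^3)$. Unless a domain is indicated, derivatives are distributions on $\RR^3$.

At frequency $\omega>0$, the pulse $J(x)\delta(t)$ produces fields $E,H\in H_{loc}(\curl;\RR^3)$ satisfying
\begin{equation}\label{eq:real}
\begin{gathered}
\curl E=i\omega\mu H,\qquad \curl H=(\sigma-i\omega\ep)E+J,\\
\sqrt{\mu_0}\,H\times x-\sqrt{\ep_0}\,|x|E\to0\quad\text{as }|x|\to\infty .
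\end{gathered}
\end{equation}
This problem has exactly one solution, called radiating (cf.\ \cite{LRX,Monk}). The measurement is
\[
\Pi(\omega)=(E,H)|_{\p B},\qquad 0<\omega<\omega_0,
\]
where $\omega_0>0$ is arbitrary. The question is whether $\Pi$ determines $(\ep,\mu,\sigma,J)$.

\subsection{Background and motivation}

In electro- and magnetoencephalography, $J$ is a neuronal current and $B$ is the head. For a known medium the problem is linear; see \cite{AM,ABF}. Some gradient currents produce no field outside the body, while data on an interval of frequencies determine divergence-free currents in a large class of known media \cite{IW}.

For an unknown medium, the acoustic analogue was studied in \cite{FH,LU,KM,KU,CJLLT}. It is still open in general; see \cite{Mor}. The electromagnetic problem was posed by Deng, Liu and Uhlmann \cite{DLU}. Their Theorem~3.1 recovers the current together with the three constants. Their proof inverts a $6\times6$ system of volume integral equations at low frequency, expands the solution in $\omega$, and analyzes the coefficients by means of Neumann functions, layer potentials and spherical harmonics. We know of no other proof.

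Several of our ingredients are borrowed. The zero-frequency limit and the admissible class come from \cite{LU,DLU}, and Lemma~\ref{le:adm} is a version of classical uniqueness results of inverse potential theory \cite{Isa}. Analytic continuation in the frequency is used in \cite{IW}, and real Laplace parameters in \cite{Ike,JLNZ}. Low and high frequencies are combined for scalar equations in \cite{CJLLT}. We have not seen the comparison in Lemma~\ref{le:comp}, or its iteration, elsewhere.

\subsection{Some remarks}

Our result is Theorem~\ref{th:main}, and \cite[Theorem~3.1]{DLU} is deduced from it as Corollary~\ref{co:DLU}. Theorem~\ref{th:main} uses only $\nu\times E$. It needs neither the Herglotz condition of \cite{DLU} nor any nondegeneracy as $\omega\to0$.

The idea is easiest to see for two configurations with the same current and permeability. Put $\omega=is$ with $s>0$, and let $N(s)^2$ be the energy outside $B$, which the data determine. Suppose that one medium has at $s$ the wave number that the other has at $t<s$. One integration by parts then gives $sN(s)\ge tN(t)$. If the media differ, this can be iterated along a sequence tending to infinity. But $sN(s)\to0$, so there is no field outside $B$.

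Two points about scope should be made. First, we understand a Herglotz function $\alpha e^{ix\cdot\xi}+\beta$ to have $\alpha\ne0$, as does the proof in \cite{DLU}, which takes $\alpha=1$. If $\alpha=0$ is allowed, one case is left unproved; see Remark~\ref{re:scope}. Second, we do not treat the separate result on layered media, \cite[Theorem~3.2]{DLU}.

Section~2 collects facts about the forward problem, and Section~3 proves the recovery results.

\section{Auxiliary results on the forward problem}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\RR^3)$, adding a subscript for other domains. We use the following standard facts. For the first two see \cite[Chapter~3]{Monk}; the third follows by Fourier transformation.
\begin{itemize}
\item[(F1)] $(\curl u,v)=(u,\curl v)$ for $u,v\in H(\curl;\RR^3)$. The same holds on $B$ or $B^e$ if one of the fields has zero tangential trace.
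\item[(F2)] A curl-free field in $L^2(B)$ is the gradient in $B$ of a function in $H^1(\RR^3)$. It is therefore orthogonal to every divergence-free field in $L^2(\RR^3)$ that vanishes in $B^e$.
\item[(F3)] In $L^2(\RR^3)$, curl-free fields are orthogonal to divergence-free fields, and a field with curl and divergence in $L^2$ lies in $H^1$. A divergence-free $F\in L^2$ equals $\curl A$, where $\hat A=i\zeta\times\hat F/|\zeta|^2$. This $A$ lies in the completion $\dot H^1\subset L^6$ of $C_c^\infty$, and $A\in H^1$ if $F$ has compact support.
\end{itemize}

\subsection{The Maxwell system at imaginary frequencies}

For $\re s>0$ put $\gamma=\sigma+s\ep$ and consider
\begin{equation}\label{eq:lap}
\curl E=-s\mu H,\qquad \curl H=\gamma E+J .
\end{equation}
The form $((s\mu)^{-1}\curl u,\curl v)+(\gamma u,v)$ is coercive on $H(\curl;\RR^3)$. Hence \eqref{eq:lap} has a unique solution $E(s),H(s)\in H(\curl;\RR^3)$, and it is holomorphic in $s$. The next lemma is the limiting absorption principle. We include the usual argument, which goes back to Eidus \cite{Eid}.

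\begin{lem}\label{le:lap}
If $\re s_n>0$ and $s_n\to-i\omega$ with $\omega>0$, then the solutions of \eqref{eq:lap} at $s_n$ converge in $H_{loc}(\curl;\RR^3)$ to the solution of \eqref{eq:real}.
\end{lem}

\begin{proof}
Take balls with $B\Subset D\Subset D'$. Multiply the solution at $s_n$ by the number $c_n>0$ for which the product $U_n=(E_n,H_n)$ satisfies $c_n+\|U_n\|_{D'}=1$. Interior estimates for the Helmholtz equation bound all derivatives of $U_n$ on $\p D$, and the Stratton--Chu formula \cite[Chapter~4]{CK} represents $U_n$ outside $D$ by its values on $\p D$. So along a subsequence $c_n\to c$, and $U_n$ converges weakly in $L^2_{loc}$ to a radiating solution $U=(E,H)$ with current $cJ$.

The div--curl lemma \cite{Mur} says that the product of two weakly convergent sequences in $L^2_{loc}$, one with divergence and the other with curl bounded in $L^2_{loc}$, converges in distributions to the product of the limits. Since $\dv(\gamma(s_n)E_n)=-c_n\dv J$ and $\dv(\mu H_n)=0$, it gives
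\[
\gamma(s_n)|E_n|^2\to(\sigma-i\omega\ep)|E|^2,\qquad \mu|H_n|^2\to\mu|H|^2 .
\]
Taking the imaginary part of the first limit, we conclude that $U_n\to U$ strongly in $L^2_{loc}$. The curls converge by \eqref{eq:lap}. Now $c+\|U\|_{D'}=1$, so uniqueness for \eqref{eq:real} shows that $c>0$ and that $U/c$ is its solution. This limit does not depend on the subsequence.
\end{proof}

By Schwarz reflection and the identity theorem, we obtain a \emph{continuation principle}: a continuous complex-linear or quadratic form on $H_{loc}(\curl;\RR^3)^2$ vanishes on the solutions of \eqref{eq:real} for all $\omega\in(0,\omega_0)$ if and only if it vanishes on those of \eqref{eq:lap} for all $s>0$. From now on $s$ is real and positive.

\subsection{Energy estimates}

Add a source $M$ to the right side of the first equation in \eqref{eq:lap}. For any $J,M\in L^2(\RR^3)$ and any solution in $L^2$, (F1) gives
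\begin{equation}\label{eq:energy}
(\gamma E,E)+s(\mu H,H)=(M,H)-(E,J),
\end{equation}
and hence
\begin{equation}\label{eq:res}
\|E\|+\|H\|\le Cs^{-1}(\|J\|+\|M\|).
\end{equation}
Returning to $M=0$, define
\[
N(s)=\big(\ep_0\|E(s)\|_{B^e}^2+\mu_0\|H(s)\|_{B^e}^2\big)^{1/2}.
\]
The same integration by parts, carried out in $B^e$, shows that
\begin{equation}\label{eq:ext}
\nu\times E(s)=0\text{ on }\p B\quad\Longrightarrow\quad N(s)=0 .
\end{equation}
This uses only the homogeneous equations in $B^e$.

\begin{lem}\label{le:lim}
The solutions of \eqref{eq:lap} have the following properties.
\begin{enumerate}
\item[(a)] $sN(s)\to0$ as $s\to\infty$.
\item[(b)] If $\curl J\ne0$, then the zeros of $N$ are isolated.
\item[(c)] If $\dv J=0$, then $H(s)$ is bounded in $L^2$ as $s\to0$, and every weak limit point $H^0$ satisfies $\curl H^0=J$ and $\dv(\mu H^0)=0$.
\item[(d)] If such an $H^0$ vanishes in $B^e$, then $N(s)=O(s)$ as $s\to0$.
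\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $R=sE+J/\ep$. By \eqref{eq:res}, the field $\ep R=\curl H-\sigma E$ is bounded in $L^2$ and tends to zero in distributions, hence weakly. By \eqref{eq:energy},
\[
s^2N(s)^2\le(\ep R,R)+s^2(\mu H,H)\le\re(R,J)\to0 .
\]

(b) Otherwise, by analyticity, $E$ and $H$ vanish in $B^e$ for every $s$. Then $H$ has compact support and $(\lambda-\Delta)H=\curl J$ in $\RR^3$, where $\lambda$ is the value of $s\mu\gamma$ in $B$. So $\curl J$ annihilates $e^{\eta\cdot x}$ whenever $\eta\in\RR^3$ and $|\eta|^2=\lambda$. As $\lambda$ takes every positive value, the Fourier--Laplace transform of $\curl J$ vanishes.

(c) Choose $G\in H^1$ with $\curl G=J$. The pair $(E,H-G)$ solves the system with zero current and $M=-s\mu G$. It is bounded by \eqref{eq:res}, and then $(\gamma E,E)=O(s)$ by \eqref{eq:energy}. Thus $\curl H-J=\gamma E\to0$. Also $\dv(\mu H)=0$ for every $s$.

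(d) By (F3), $\mu H^0=\curl A$ with $A\in L^2$. Subtracting the gradient of a function in $H^1(\RR^3)$, we make $A|_B$ orthogonal to $\nabla H^1(B)$. Then $\sigma A$ is divergence-free, so $\sigma A=\curl G$ with $G\in H^1$. The pair $(E+sA,\,H-H^0+sG)$ solves the system with current $-s^2\ep A$ and $M=s^2\mu G$. It is $O(s)$ by \eqref{eq:res}.
\end{proof}

\section{Unique recovery results}

We now consider two configurations, indexed by $j=1,2$. The symbols $\ep_j,\mu_j,\sigma_j$ denote the constants in $B$, and $K=J_1-J_2$. Throughout we assume that the radiating solutions satisfy
\begin{equation}\label{eq:data}
\nu\times E_1=\nu\times E_2\quad\text{on }\p B,\qquad 0<\omega<\omega_0 .
\end{equation}
By the continuation principle the same holds for every $s>0$. Applying \eqref{eq:ext} to the difference, we find
\begin{equation}\label{eq:same}
E_1(s)=E_2(s),\quad H_1(s)=H_2(s)\quad\text{in }B^e,\qquad s>0 .
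\end{equation}
We therefore omit the index in $B^e$, and there is only one function $N$. When both currents are divergence-free, $H_1^0$ and $H_2^0$ denote weak limits along one sequence $s\to0$. They also agree in $B^e$.

We need a definition, adapted from \cite{DLU}, and three lemmas.

\begin{defn}
A function $\Phi\in L^2(\RR^3)$ that vanishes in $B^e$ is \emph{admissible} if it agrees in $B$ with a function harmonic on $\RR^3$, or if $d\cdot\nabla\Phi=0$ in $B$ for some unit vector $d\in\RR^3$.
\end{defn}

\begin{lem}\label{le:adm}
An admissible $\Phi$ is zero if it has compact support in $B$, or if $\Phi=\dv F$ for a curl-free $F\in L^2(\RR^3)$ that vanishes in $B^e$.
\end{lem}

\begin{proof}
In the first case, either the harmonic function vanishes on an open set, or $d\cdot\nabla\Phi=0$ on all of $\RR^3$. Both give $\Phi=0$.

In the second case $F\in H^1_0(B)$ by (F3). If $\Phi=\chi f$ with $f$ harmonic on $\RR^3$, then $\nabla f=\curl A$ for a smooth $A$, and $\|\Phi\|^2=-(F,\curl A)=0$. If $d\cdot\nabla\Phi=0$ in $B$, then $\Delta F=\nabla\Phi$ shows that $d\cdot F\in H_0^1(B)$ is harmonic in $B$, hence zero. Thus $(d\cdot\nabla)F=\nabla(d\cdot F)=0$ on $\RR^3$, and $F=0$.
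\end{proof}

The second lemma is the main step. Put
\[
\lambda_j(s)=s\mu_j(\sigma_j+s\ep_j),\qquad q=\mu_1/\mu_2 .
\]
Thus $-\lambda_j(s)$ is the square of the wave number of the $j$th medium.

\begin{lem}\label{le:comp}
Suppose that $J_1=J_2$, that $q\ge1$, and that $\lambda_1(s)=\lambda_2(t)$ with $s,t>0$. Then
\begin{equation}\label{eq:comp}
N(s)\ge\min\{1,\ t/s,\ qs/t\}\,N(t).
\end{equation}
If moreover $s=t$ and $q>1$, then $N(s)=0$.
\end{lem}

\begin{proof}
Define two fields in $H(\curl;\RR^3)$ by
\[
V=\frac{E_1(s)}{s}-q\,\frac{E_2(t)}{t},\qquad W=H_1(s)-H_2(t).
\]
The currents cancel, and in $B$ we have $\curl V=-\mu_1W$ and $\curl W=aV$, where $a=\lambda_1(s)/\mu_1>0$. The real part of the identity $(\curl W,V)-(W,\curl V)=0$ reads
\begin{equation}\label{eq:id}
\begin{split}
&a\|V\|_B^2+\mu_1\|W\|_B^2+N(s)^2+qN(t)^2\\
&\quad=\Big(\frac ts+\frac{qs}t\Big)\ep_0\re(E(s),E(t))_{B^e}+(1+q)\mu_0\re(H(s),H(t))_{B^e}.
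\end{split}
\end{equation}
By the Cauchy--Schwarz inequality, the right side is at most $(\rho+q/\rho)N(s)N(t)$ for $\rho=t/s$ or for $\rho=1$. For that $\rho$,
\[
\big(N(s)-\rho N(t)\big)\big(N(s)-q\rho^{-1}N(t)\big)\le0,
\]
which implies \eqref{eq:comp}.

If $s=t$, then \eqref{eq:id} gives $V=0$ in $B$, so $\nu\times V=0$ on $\p B$. In $B^e$ we have $V=(1-q)E(s)/s$, and \eqref{eq:ext} applies when $q>1$.
\end{proof}

\begin{lem}\label{le:static}
If $J_1=J_2=J$, $\dv J=0$ and $\mu_1\ne\mu_2$, then $N(s)=O(s)$ as $s\to0$.
\end{lem}

\begin{proof}
The field $h=H_1^0-H_2^0$ is curl-free and vanishes in $B^e$. By (F3) and Lemma~\ref{le:lim}(c), $\mu_j(H_j^0,h)_B=0$ for $j=1,2$. Hence $h=0$, and we write $H^0=H^0_j$.

Put $F=(1-\chi)H^0$. Both fields $\mu_j\chi H^0+F$ are divergence-free and $\mu_1\ne\mu_2$, so $F$ is divergence-free. Write $F=\curl A$ with $A\in\dot H^1$. Since $A$ is curl-free in $B$, (F2) gives
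\[
\|F\|^2=(H^0,\curl A)=(J,A)_B=0 .
\]
Now apply Lemma~\ref{le:lim}(d).
\end{proof}

We can now state and prove the main theorem.

\begin{thm}\label{th:main}
Let two configurations satisfy \eqref{eq:data}, and let $K=J_1-J_2$.
\begin{enumerate}
\item[(i)] Suppose that $\ep_1=\ep_2$, $\sigma_1=\sigma_2$ and $\dv K$ is admissible. Then $\dv K=0$. If also $\curl J_1=\curl J_2=0$ in $B$, then $J_1=J_2$. In that case $\mu_1=\mu_2$, unless $H_1=0$ in $B$ at every frequency.
\item[(ii)] Suppose that $\dv J_1=\dv J_2=0$, and that $K$ has compact support in $B$ or $\mu_1=\mu_2$. If $\xi\cdot\curl K$ is admissible for two linearly independent vectors $\xi\in\CC^3$, then $J_1=J_2$. If this current is not zero, then $(\ep_1,\mu_1,\sigma_1)=(\ep_2,\mu_2,\sigma_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\gamma$ denote the constant $\sigma_1+s\ep_1$, and put $e=E_1-E_2$ and $h=H_1-H_2$. By \eqref{eq:same} these fields vanish in $B^e$, and
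\[
\curl h=\gamma e+K,\qquad \curl e=-s\chi(\mu_1H_1-\mu_2H_2).
\]
From \eqref{eq:energy} we get $\gamma\|E_j\|_B\le\|J_j\|$ and $s\gamma\mu_j\|H_j\|_B^2\le\|J_j\|^2$. So $-\gamma e$ is bounded in $L^2$, its divergence is $\dv K$, and its curl is $O(\sqrt{s\gamma})$. Lemma~\ref{le:adm}, applied to a weak limit $F$ of $-\gamma e$ as $s\to0$, gives $\dv K=0$.

Suppose that the currents are curl-free in $B$. Then $K=0$ by (F2), and $\curl\curl H_1=-s\gamma\mu_1H_1$ in $B$. Two integrations by parts give
\[
-s\gamma\mu_1(H_1,h)_B=(\curl H_1,\gamma e)_B=-s\gamma(H_1,\mu_1H_1-\mu_2H_2)_B,
\]
that is, $(\mu_1-\mu_2)(H_1,H_2)_B=0$. If $\mu_1\ne\mu_2$, it follows that
\[
\gamma\|e\|_B^2=(h,\curl e)_B=-s\mu_1\|H_1\|_B^2-s\mu_2\|H_2\|_B^2 .
\]
Hence $H_1=0$ in $B$ for all $s>0$, and by continuation for all $\omega>0$.

\smallskip
(ii) We first recover the current. For each of the two vectors $\xi$, Lemma~\ref{le:adm} gives $\xi\cdot\curl K=0$. This is immediate if $K$ has compact support in $B$. If instead $\mu_1=\mu_2$, then $h=H_1^0-H_2^0$ vanishes in $B^e$ and satisfies $\dv h=0$ and $\curl h=K$. So $h\in H^1$ and $-\Delta h=\curl K$, and we take $F=-\nabla(\xi\cdot h)$.

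Consequently $\curl K=g\eta$, with $g$ a compactly supported scalar distribution and $\eta\in\CC^3\setminus\{0\}$ a constant vector. Taking the divergence gives $(\eta\cdot\zeta)\hat g(\zeta)=0$, so $g=0$. Since also $\dv K=0$, we have $K=0$ by (F3).

Now let the common current be nonzero. Its curl is nonzero by (F3), so $N$ has isolated zeros by Lemma~\ref{le:lim}(b). Suppose that the media differ. The function $(\lambda_1(s)-\lambda_2(s))/s$ is affine. We may therefore label the media so that $q\ge1$ and, if $q=1$, so that $\lambda_1<\lambda_2$ for large $s$. We cannot have $\lambda_1\equiv\lambda_2$, since then $q>1$ and Lemma~\ref{le:comp} would give $N\equiv0$.

The set $\{s>0:\lambda_1(s)\ne\lambda_2(s)\}$ thus consists of one or two intervals. Let $I$ be the unbounded one if $q=1$, and the one with endpoint $0$ if $q>1$. Choose $t_0\in I$ with $N(t_0)>0$, and define
\[
t_{n+1}=\lambda_1^{-1}(\lambda_2(t_n)).
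\]
The map $\lambda_1^{-1}\circ\lambda_2$ is an increasing homeomorphism of $[0,\infty]$ that fixes the endpoints of $I$ and no point of $I$. So $t_n$ tends monotonically to an endpoint of $I$. We apply \eqref{eq:comp} with $(s,t)=(t_{n+1},t_n)$.

\emph{Case 1: $\lambda_1<\lambda_2$ on $I$.} Then $t_n$ increases to the right endpoint $b$, and \eqref{eq:comp} says that $t_nN(t_n)$ is nondecreasing. But $t_nN(t_n)\to0$. For $b=\infty$ this is Lemma~\ref{le:lim}(a). For $b<\infty$ we have $q>1$ and $\lambda_1(b)=\lambda_2(b)$, so $N(b)=0$ by Lemma~\ref{le:comp}. This contradicts $N(t_0)>0$.

\emph{Case 2: $\lambda_1>\lambda_2$ on $I$.} Then $q>1$ and $t_n$ decreases to $0$. By \eqref{eq:comp},
\[
\frac{N(t_n)}{t_n}\ge\frac{N(t_0)}{t_0}\prod_{k=0}^{n-1}\min\Big\{q,\frac{t_k}{t_{k+1}}\Big\}.
\]
All the factors exceed $1$. Either infinitely many equal $q$, or the product eventually telescopes. In both cases it tends to infinity, which contradicts Lemma~\ref{le:static}.
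\end{proof}

We finally deduce the theorem in its original form. The signs $+$ and $-$ denote traces on $\p B$ from outside and inside, and
\[
\mathcal S[\phi](x)=\int_{\p B}\frac{\phi(y)}{4\pi|x-y|}\,ds_y .
\]
As in \cite{DLU}, the currents are now real and compactly supported in $B$.

\begin{cor}[{\cite[Theorem~3.1]{DLU}}]\label{co:DLU}
Suppose that $\Pi_1=\Pi_2$ on $(0,\omega_0)$, and that the hypotheses below hold for $j=1,2$.
\begin{enumerate}
\item[(i)] Let $\ep_1=\ep_2$, $\sigma_1=\sigma_2$ and $\dv J_j\ne0$. Suppose that $\nu\cdot E_j$ and $(1+\omega^{-1})\,\nu\cdot H_j|^+$ do not vanish as $\omega\to0$. If $\dv K$ is admissible, then $\dv K=0$. If in addition $\curl J_j=0$, then $J_1=J_2$ and $\mu_1=\mu_2$.
\item[(ii)] Let $\dv J_j=0$. Suppose that $\omega^{-1}\nu\cdot E_j|^+$ does not vanish as $\omega\to0$, and that the Herglotz condition
\begin{equation}\label{eq:herg}
\mathcal S[\nu\cdot H_j|^-]=\alpha_je^{ix\cdot\xi_j}+\beta_j\quad\text{in }B
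\end{equation}
holds for $0<\omega<\omega_0$, with $\alpha_j\ne0$, $\xi_j\in\CC^3\setminus\{0\}$ and $\xi_j\cdot\xi_j=0$. If $\xi\cdot\curl K$ is admissible, where $\xi\ne0$ and $\xi\cdot\xi_1=\xi\cdot\xi_2=0$, then the two configurations coincide.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\dv(\mu H)=0$ in each configuration, $\mu_j\,\nu\cdot H_j|^-=\mu_0\,\nu\cdot H_j|^+$. In (i), therefore, $H_1$ does not vanish in $B$ at every frequency, and Theorem~\ref{th:main}(i) applies.

In (ii) we have $J_1\ne0$. The same trace relation shows that $\mu_1\alpha_1e^{ix\cdot\xi_1}-\mu_2\alpha_2e^{ix\cdot\xi_2}$ is constant in $B$, so $\xi_1=\xi_2$. The vectors $\xi$ thus span a complex plane. If admissibility is assumed for all of them, Theorem~\ref{th:main}(ii) applies. If it is assumed for only one $\xi$, it also holds for $\bar\xi$, because $K$ is real. The theorem again applies, unless $\xi$ is a multiple of a real vector.

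This last case cannot occur, because \eqref{eq:herg} is in fact incompatible with a real current. Fix $x\in B$ and put $v=\nabla\mathcal S[\nu\cdot\curl E_1](x)$, which is a continuous linear function of $E_1\in H(\curl;B)$. By \eqref{eq:herg}, $v\ne0$ and $v\cdot v=0$ for $0<\omega<\omega_0$. By continuation, $v\cdot v=0$ for $s>0$. There $v$ is real, so $v=0$. Continuing back gives $v=0$ at real frequencies, a contradiction.
\end{proof}

\begin{rem}\label{re:scope}
The original hypotheses are more restrictive than they appear. We have just seen that no real current satisfies \eqref{eq:herg}. The same is true if \eqref{eq:herg} is imposed only on the static field $H_j^0$, which is real. Likewise, a curl-free current with compact support in $B$ gives $E=-J/\gamma$ and $H=0$. For this reason Theorem~\ref{th:main} omits \eqref{eq:herg} and allows currents that are complex or reach $\p B$. Its proof uses neither observation.

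The definition of a Herglotz function in \cite{DLU} does not explicitly exclude $\alpha_j=0$. If that value is admitted, the proof above still gives the conclusion of Corollary~\ref{co:DLU}(ii) whenever $\xi$ is not a multiple of a real vector. For $\alpha_j=0$ and a single real $\xi$ we have no proof. The argument of \cite{DLU} does not cover this case either. It passes from $\xi\cdot\curl K=0$ to $\curl K=0$, and for real $\xi$ this implication fails for $K=\curl\curl(\psi\xi)$ with $0\ne\psi\in C_c^\infty(B)$.
\end{rem}

\end{document}
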